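\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\title[Gauged Killing--Yano forms without anti-self-duality]{Conformal geodesics and gauged Killing--Yano forms without anti-self-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the non-null conformal geodesics of an arbitrary conformal 4-manifold as zero curves of self-dual 2-forms $\omega$ with values in a line bundle. The forms satisfy the gauged conformal Killing--Yano equation modulo $\omega\wedge\omega$, and the curvature of the bundle vanishes along the curve. For analytic data, and for timelike curves in smooth Lorentzian manifolds, we also decide when the equation can be solved exactly. This happens if and only if the null geodesics leaving the curve are principal for the self-dual Weyl tensor. The solution is then unique, exists along the whole curve, and is given by an explicit formula. These results extend a theorem of Kry\'nski on short arcs in anti-self-dual manifolds.
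\end{abstract}

\maketitle

\section{Introduction}
In a recent paper \cite{Kr}, Kry\'nski describes the conformal geodesics of a complex anti-self-dual 4-manifold by means of a field equation. He considers self-dual 2-forms with values in a line bundle which solve the gauged conformal Killing--Yano (CKY) equation for a connection with anti-self-dual curvature $f$. Under a non-degeneracy assumption, a zero curve of such a form is a conformal geodesic precisely when $f$ vanishes on it, and every short non-null arc is a zero curve \cite[Theorems 1.1 and 5.1, Lemma 5.2]{Kr}. The forms come from the Ward correspondence, which confines the construction to anti-self-dual metrics. Whether the curve determines the form is left open.

The flat model for this result is the relation between curves and ruled surfaces in twistor space \cite{Bailey,DK}, under which circles correspond to quadrics \cite{BE,HS}. In curved space and in any dimension, zero-locus theorems are known for ungauged CKY forms subject to normality and algebraic conditions \cite[Proposition 7.1]{GST}, \cite[Theorem 7.3]{CGS}. They produce only special conformal geodesics. The gauged equation is older: it expresses the shear-free property of the principal directions of the form \cite{DR}, \cite[Section V]{BCK}.

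Here we treat arbitrary oriented conformal 4-manifolds $(M,[g])$, with a fixed representative $g$. The data may be holomorphic, or real (smooth or analytic) of any signature. In the real case tensors are complexified, and the volume form is normalized so that $*^2=1$ on 2-forms. A superscript $+$ denotes the self-dual part, and $W$ is the Weyl tensor. A \emph{curve} is a connected embedded 1-dimensional submanifold, possibly closed. For a non-null curve $\gamma$ with unit tangent $v$ we put
\begin{equation}\label{eq:C}
C=\bigl(\nabla_v\nabla_v v-P^\sharp(v)\bigr)^\perp,
\end{equation}
where $P$ is the Schouten tensor and $\perp$ is the projection onto $v^\perp$. In the real case we replace $g$ by $-g$ if this is needed to make $v$ real. The unparametrized conformal geodesics are the curves with $C=0$ \cite{BE}.

Let $E$ be a complex line bundle with a connection, locally $d+\cA$, and let $f=d\cA$. We write $D$ for its coupling with the Levi-Civita connection, and $d_\cA,\delta_\cA$ for the coupled differential and codifferential. For an $E$-valued self-dual 2-form $\omega$, the gauged CKY equation is
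\begin{equation}\label{eq:gCKY}
\cD\omega=0,\qquad\text{where}\quad \cD_X\omega=D_X\omega-\tfrac13\iota_Xd_\cA\omega+\tfrac13X^\flat\wedge\delta_\cA\omega .
\end{equation}
We call $(E,D,\omega)$ a \emph{weak solution} if
\begin{equation}\label{eq:weak}
\cD\omega=\langle\omega,\omega\rangle\,\Theta
\end{equation}
for some $E^{-1}$-valued tensor field $\Theta$, as regular as the other data. In the holomorphic case this requires \eqref{eq:gCKY} to hold on the hypersurface $\omega\wedge\omega=0$. Both equations are invariant under $g\mapsto e^{2\varphi}g$, $\omega\mapsto e^{3\varphi}\omega$, because $\cD$ is conformally covariant \cite{Semmelmann}. We say that $\gamma$ is a \emph{simple zero curve} if $\omega=0$ along $\gamma$ and $D\omega\ne0$ at some point of $\gamma$. Neither $W$ nor $f$ is assumed to be anti-self-dual.

Our first result holds on every conformal 4-manifold.

\begin{theorem}\label{thm:main}
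A non-null curve $\gamma$ is a conformal geodesic if and only if it is a simple zero curve of a weak solution, defined on a neighbourhood of the whole of $\gamma$, with $f=0$ along $\gamma$. More precisely, for any non-null curve $\gamma$:
\begin{enumerate}
\item every weak solution with simple zero curve $\gamma$ satisfies
\begin{equation}\label{eq:law}
\iota_v(2f-*f)=-2C^\flat\quad\text{along }\gamma;
\end{equation}
\item there is such a weak solution with $f^+=0$ along $\gamma$.
\end{enumerate}
\end{theorem}

The second result says when the term $\Theta$ can be removed. Recall that a null direction is \emph{principal} for $W^+$ if $W^+(X,Y,X,Y)=0$ for $X,Y$ spanning the $\alpha$-plane that contains it. Consider the condition
\begin{itemize}
\item[(P)] for all null vectors $k\neq0$ in some neighbourhood of the zero section of $TM|_\gamma$, the geodesic $s\mapsto\exp(sk)$, $0\le s\le1$, is tangent to principal directions of $W^+$.
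\end{itemize}
For real-analytic data, (P) refers to the complexification.

\begin{theorem}\label{thm:exact}
Let $\gamma$ be a non-null curve.
\begin{enumerate}
\item Let $\omega\not\equiv0$ solve \eqref{eq:gCKY} on a connected neighbourhood of $\gamma$ and vanish on $\gamma$. Then $\gamma$ is a simple zero curve, and along it
\begin{equation}\label{eq:f}
W^+=0,\qquad f=-\tfrac23\bigl(v^\flat\wedge C^\flat-*(v^\flat\wedge C^\flat)\bigr).
\end{equation}
In particular, $\gamma$ is a conformal geodesic if and only if $f=0$ along $\gamma$.
\item Suppose that the data are holomorphic or real-analytic, or that $g$ is smooth Lorentzian and $\gamma$ is timelike. Then a solution as in {\rm(1)} exists if and only if {\rm(P)} holds.
\item In the cases listed in {\rm(2)}, the germ of $(E,D,\omega)$ along $\gamma$ is unique up to a unique isomorphism. In a suitable local trivialization,
\begin{equation}\label{eq:explicit}
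\omega=(d\tau\wedge d\rho)^+,
\end{equation}
where $\tau(p)\pm\sqrt{\rho(p)}$ are the parameters of the two nearby points of $\gamma$ that are null separated from $p$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item A holomorphic or real-analytic conformal 4-manifold is anti-self-dual if and only if every non-null conformal geodesic is a zero curve of a nonzero solution of \eqref{eq:gCKY}. In that case every non-null curve carries exactly one germ of such a solution, and its curvature is anti-self-dual.
\item Let $M$ be compact, connected and Riemannian, and let $\omega\not\equiv0$ be a global solution of \eqref{eq:gCKY} with $f^+=0$, which is automatic if $W^+=0$. Then every curve in $\{\omega=0\}$ is a conformal geodesic.
\end{enumerate}
\end{corollary}

Thus the exact equation cannot describe all conformal geodesics outside the class treated in \cite{Kr}, and a relaxation such as \eqref{eq:weak} is unavoidable. Within that class we obtain uniqueness and existence along entire curves, and the hypotheses on $f^+$ and on non-degeneracy turn out to be redundant for non-null zero curves. Outside it, (P) holds for families of metrics involving a free function of four variables; see the example at the end. We make no claim about null curves, and parts (2) and (3) of Theorem \ref{thm:exact} are proved only in the cases listed. We also note that $\frac23C$ is the local part of the radiation reaction force on a unit charge \cite{QW}.

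Section \ref{sec:prelim} fixes notation, and Section \ref{sec:flat} explains \eqref{eq:explicit} in flat space. In Section \ref{sec:zero} we study a given solution along its zero curve. Weak solutions are constructed in Section \ref{sec:weak} and exact ones in Section \ref{sec:exact}. Neither construction uses a twistor space.

\section{Preliminaries on conformal geodesics and self-dual forms}\label{sec:prelim}
Let $a=\nabla_vv$. For $\hat g=e^{2\varphi}g$, the transformation rules of $\nabla$ and $P$ give
\[
\hat v=e^{-\varphi}v,\qquad \hat a=e^{-2\varphi}\bigl(a-(\nabla\varphi)^\perp\bigr),\qquad \hat C=e^{-3\varphi}C
\]
(cf.\ \cite{BE}). Taking $\varphi=0$ and $\nabla\varphi=a$ along $\gamma$, we can locally make $\gamma$ a metric geodesic without changing $v$ or $C$.

A \emph{frame} is an oriented orthonormal frame $(e_0,\dots,e_3)$ of the complexified tangent bundle, with coframe $(\theta^a)$. Indices $i,j,k,l,m,n$ run over $1,2,3$ and are summed when repeated. Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $R_{abcd}=g(R(e_a,e_b)e_c,e_d)$ and $Ric_{bc}=\sum_aR_{abca}$. The forms
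\[
\Sigma_i=\theta^0\wedge\theta^i+\tfrac12\epsilon_{ijk}\theta^j\wedge\theta^k
\]
are a basis of $\Lambda^+$ with $\langle\Sigma_i,\Sigma_j\rangle=2\delta_{ij}$. For a vector $K=\sum K_ae_a$,
\begin{equation}\label{eq:Sigma}
\begin{gathered}
2(X^\flat\wedge K^\flat)^+=\Sigma_i(X,K)\Sigma_i,\\
\Sigma_i(e_0,K)=K_i,\qquad \Sigma_i(e_j,K)=-\delta_{ij}K_0+\epsilon_{ijk}K_k .
\end{gathered}
\end{equation}
With $K^\flat=-\frac13\delta_\cA\omega$ we have
\begin{equation}\label{eq:K}
\cD_X\omega=D_X\omega-2(X^\flat\wedge K^\flat)^+ .
\end{equation}
This is the projection of $D\omega$ along the subbundle of all tensors of the form $X\mapsto(X^\flat\wedge \xi)^+$. An anti-self-dual form $\eta$ is recovered from $\iota_v\eta$, for any unit vector $v$, by
\begin{equation}\label{eq:ASD}
\eta=v^\flat\wedge\iota_v\eta-*(v^\flat\wedge\iota_v\eta).
\end{equation}

The $\alpha$-planes at a point are the totally null complex planes on which all anti-self-dual forms vanish. They form a projective line and satisfy $\Pi^\perp=\Pi$. Each null vector $k\ne0$ lies in exactly one of them, denoted $\Pi(k)$. We use the following standard facts of spinor algebra \cite{PR}.
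\begin{itemize}
\item[(S1)] Restriction to $\alpha$-planes identifies self-dual forms with binary quadratic forms. If $\eta$ is \emph{non-degenerate}, that is $\langle\eta,\eta\rangle\neq0$, it vanishes on exactly two $\alpha$-planes, and these determine it up to scale. On each of them $\iota_X\eta=\nu X^\flat$ for a number $\nu\neq0$.
\item[(S2)] For $X,Y$ spanning an $\alpha$-plane, $g(R(X,Y)X,Y)$ is the binary quartic representing $W^+$.
\item[(S3)] For $X,Y,Z$ in one $\alpha$-plane, $(D_X\omega)(Y,Z)$ is the pair of binary cubics representing $\cD\omega$. A 1-form is represented by a pair of binary linear forms. Adding it to the connection changes $\cD\omega$ by the product of this pair with the quadratic form $\omega$.
\end{itemize}

Finally, we recall Fermi coordinates $(x_0,x)$, where $x=(x_1,x_2,x_3)$. Parametrize $\gamma$ with unit speed, choose a frame along it with $e_0=v$, and give the point $\exp_{\gamma(x_0)}(x_ie_i)$ the coordinates $(x_0,x)$. In the real indefinite case we take each $x_i$ real or imaginary. The frame is extended by parallel transport along the normal geodesics. With $N=x_ie_i$, this construction and the Gauss lemma give
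\begin{equation}\label{eq:Fermi}
\nabla_N\Sigma_i=0,\qquad N(x_i)=x_i,\qquad d(x\cdot x)=2x_i\theta^i .
\end{equation}

\section{Flat case}\label{sec:flat}
This section serves only as motivation. In flat space a point $p$ is null separated from $\gamma(t)$ when $g(p-\gamma(t),p-\gamma(t))=0$. For $p$ near $\gamma$ there are two nearby roots $t_\pm$. They label the two generators of the ruled surface of $\gamma$ that meet the twistor line of $p$. For a timelike curve in Minkowski space they are the advanced and retarded times, whose gradients generate the shear-free congruences of the Li\'enard--Wiechert fields (see \cite{Bailey,Newman}).

The functions $t_\pm$ are singular on $\gamma$, but $\tau=\frac12(t_++t_-)$ and $\rho=\frac14(t_+-t_-)^2$ are regular. For a straight line, $\tau=x_0$ and $\rho=-x\cdot x$, so that
\[
(d\tau\wedge d\rho)^+=-x_i\Sigma_i .
\]
By \eqref{eq:Sigma} this is a CKY form with $K=e_0$, and its zero set is the line. Both sides of this identity make sense near any non-null curve in any metric. The right-hand side will lead to weak solutions, and the left-hand side to exact ones.

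\section{Zero curves on arbitrary manifolds}\label{sec:zero}
For an endomorphism $\alpha$ of $TM$ let
\[
\Phi_\alpha(X,Y)=2\bigl((\alpha X)^\flat\wedge Y^\flat+X^\flat\wedge(\alpha Y)^\flat\bigr)^+=\bigl(\Sigma_i(\alpha X,Y)+\Sigma_i(X,\alpha Y)\bigr)\Sigma_i .
\]

\begin{lemma}\label{lem:kernel}
$\Phi_\alpha=0$ if and only if $\alpha$ is skew-symmetric and anti-self-dual.
\end{lemma}
\begin{proof}
Write $\Sigma_i=g(J_i\cdot,\cdot)$, so that the $J_i$ are quaternionic units. The condition reads $\alpha^T=-J_i\alpha J_i^{-1}$ for all $i$. Comparing two values of $i$ shows that $\alpha$ commutes with every $J_k$, and then $\alpha^T=-\alpha$. The skew endomorphisms commuting with all $J_k$ are exactly the anti-self-dual ones.
\end{proof}

Given a weak solution, define $K$ as in \eqref{eq:K} and put $\alpha X=D_XK$. Differentiating \eqref{eq:weak} and the definition of $\alpha$, and skew-symmetrizing, we get
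\begin{align}
\bigl(R(X,Y)+f(X,Y)\bigr)\omega&=-\Phi_\alpha(X,Y)+d_\cA\bigl(\langle\omega,\omega\rangle\Theta\bigr)(X,Y),\label{eq:R1}\\
(D_X\alpha)Y-(D_Y\alpha)X&=\bigl(R(X,Y)+f(X,Y)\bigr)K.\label{eq:R2}
\end{align}
In \eqref{eq:R1}, $\Theta$ is regarded as a 1-form with values in $\Lambda^+\otimes E^{-1}$.

The next proof follows the computation in \cite[Theorems 4.1 and 5.1]{Kr}. The new point is that the three components used there involve neither $W^+$ nor $\Theta$.

\begin{theorem}\label{thm:law}
Let a weak solution vanish on a non-null curve $\gamma$. Along $\gamma$, the field $K$ is tangent to $\gamma$ and is either nowhere zero or identically zero, and $\alpha$ is skew and anti-self-dual. If $\gamma$ is a simple zero curve, then $\omega$ has no other zeros near $\gamma$, and \eqref{eq:law} holds.
\end{theorem}
\begin{proof}
Along $\gamma$ we have $\cD\omega=0$ and $D_v\omega=0$, so $K=cv$ by \eqref{eq:Sigma} and \eqref{eq:K}. Since $\langle\omega,\omega\rangle$ vanishes to second order, \eqref{eq:R1} gives $\Phi_\alpha=0$ on $\gamma$, and Lemma \ref{lem:kernel} applies. In particular $D_v(c^2)=2c\,g(\alpha v,v)=0$, so $c$ is nowhere zero or identically zero.

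For a simple zero curve the first case occurs. Then $\omega=-c\,x_i\Sigma_i+O(|x|^2)$, which has no zeros near $\gamma$ other than $\gamma$ itself.

Formula \eqref{eq:law} is local. By Section \ref{sec:prelim} we may assume that $\gamma$ is a metric geodesic. Trivialize $E$ by a section that is parallel along $\gamma$. Then $c$ is constant, and we scale so that $K=v$ on $\gamma$. Now $\alpha v=D_vK=0$, so $\alpha=0$ along $\gamma$ by \eqref{eq:ASD}, and therefore $D_v\alpha=0$.

At a point of $\gamma$ take any frame with $e_0=v$. Put $H=D_{e_1}\alpha$ and $H_{ab}=g(He_a,e_b)$. Equation \eqref{eq:R2} with $X=e_1$, $Y=e_0$ gives
\begin{equation}\label{eq:H00}
H_{00}=-f_{01}.
\end{equation}
Next we differentiate \eqref{eq:R1} in the direction $e_1$, using $\omega=0$, $D_{e_0}\omega=0$ and $D_{e_j}\omega=-\Sigma_j$. The last term contributes
\[
2\langle D_{e_1}\omega,D\omega\rangle\wedge\Theta=4\,\theta^1\wedge\Theta,
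\]
which vanishes on pairs of vectors orthogonal to $e_1$. Hence
\begin{equation}\label{eq:diff}
\bigl(R(X,Y)+f(X,Y)\bigr)\Sigma_1=\Phi_H(X,Y)\qquad\text{for }X,Y\perp e_1 .
\end{equation}
The curvature acts by
\[
R(e_a,e_b)\Sigma_1=(R_{ab03}+R_{ab12})\Sigma_2-(R_{ab02}+R_{ab31})\Sigma_3 .
\]
In \eqref{eq:diff}, take the coefficient of $\Sigma_1$ on $(e_2,e_3)$, of $\Sigma_2$ on $(e_0,e_2)$, and of $\Sigma_3$ on $(e_0,e_3)$:
\[
\begin{aligned}
f_{23}&=H_{22}+H_{33},\\
R_{0203}+R_{0212}&=H_{00}+H_{22},\\
-R_{0302}+R_{0313}&=H_{00}+H_{33}.
\end{aligned}
\]
The left-hand sides of the last two equations add up to $-Ric_{01}$. With \eqref{eq:H00} we obtain
\[
2f_{01}-f_{23}=Ric_{01}=2P_{01}=-2g(C,e_1).
\]
Since $(*f)_{01}=f_{23}$ and $e_1$ was any unit normal, this is \eqref{eq:law}.
\end{proof}

For exact solutions more can be said. The ingredients are the prolongation of the CKY equation (cf.\ \cite{DT,Semmelmann}) and its first integrability condition (cf.\ \cite[Section V]{BCK}).

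\begin{theorem}\label{thm:int}
Let $\omega\not\equiv0$ solve \eqref{eq:gCKY} on a connected open set.
\begin{enumerate}
\item At a point where $\omega$ is non-degenerate, the quartic $W^+$ vanishes on both $\alpha$-planes on which $\omega$ vanishes.
\item If $W^+\equiv0$, then $f^+\equiv0$.
\item Every non-null curve in $\{\omega=0\}$ is a simple zero curve, and $W^+=0$, $f^+=0$ along it.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\alpha^-$ be the skew anti-self-dual part of $\alpha$. By \eqref{eq:R1} with $\Theta=0$ and Lemma \ref{lem:kernel}, $\alpha-\alpha^-$ is the image of $\omega$ under a bundle map. So \eqref{eq:R2} expresses $(D_X\alpha^-)Y-(D_Y\alpha^-)X$ linearly in $\omega$ and $K$. A 3-tensor that is skew in its last two arguments is determined by its skew part in the first two. Hence $D\alpha^-$ is linear in $\omega$ and $K$, and $(\omega,K,\alpha^-)$ is parallel for a linear connection. It therefore vanishes nowhere. In particular, $\{\omega\neq0\}$ is dense.

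If $\omega$ and $K$ both vanished on a non-null curve, we would have $\alpha v=0$ there. By Theorem \ref{thm:law} and \eqref{eq:ASD} this gives $\alpha=0$, a contradiction. This proves the first claim of (3).

Let $X,Y$ span an $\alpha$-plane $\Pi$. The form $\Phi_\alpha(X,Y)$ vanishes on $\Pi$, because $X^\flat$, $Y^\flat$ and all anti-self-dual forms do. Thus \eqref{eq:R1} shows that $\eta=\omega$ satisfies
\begin{equation}\label{eq:int}
\bigl(R(X,Y)\eta\bigr)(X,Y)+f(X,Y)\,\eta(X,Y)=0 .
\end{equation}
We draw two pointwise conclusions from \eqref{eq:int}.

First, let $\eta$ be non-degenerate and vanish on $\Pi$. By (S1), the left-hand side is $2\nu\,g(R(X,Y)X,Y)$. So $W^+$ vanishes on $\Pi$, by (S2). This proves (1).

Second, let $W^+=0$ at the point. Then $R(X,Y)Z=P(Y,Z)X-P(X,Z)Y$ for $Z\in\Pi$. This is a trace-free endomorphism of $\Pi$, so the first term of \eqref{eq:int} vanishes. If \eqref{eq:int} holds for all $\Pi$, the product of the binary forms $f^+$ and $\eta$ is zero, so $f^+=0$ provided $\eta\neq0$. By density this proves (2).

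Finally, differentiate \eqref{eq:int}, with $\eta=\omega$, at a point of a simple zero curve. There $D_Z\omega$ runs through all of $\Lambda^+$, so \eqref{eq:int} holds for every $\eta\in\Lambda^+$ and every $\Pi$. The first conclusion gives $W^+=0$, and the second then gives $f^+=0$.
\end{proof}

\section{Weak solutions with a prescribed zero curve}\label{sec:weak}
We work in Fermi coordinates on a tubular neighbourhood with star-shaped fibres. For a $\C^3$-valued function $h$, Cartan's formula for the radial field gives the Koszul identities
\begin{equation}\label{eq:Koszul}
\begin{aligned}
h\cdot x=0\ &\Longrightarrow\ h=\Bigl(\int_0^1s\,(\operatorname{curl}h)(x_0,sx)\,ds\Bigr)\times x,\\
h\times x=0\ &\Longrightarrow\ h=\Bigl(\int_0^1s^2(\operatorname{div}h)(x_0,sx)\,ds\Bigr)\,x,
\end{aligned}
\end{equation}
where the derivatives are taken in $x$. The integrals are as regular as $h$.

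\begin{theorem}\label{thm:weak}
Every non-null curve $\gamma$ is a simple zero curve of a weak solution, defined on a neighbourhood of $\gamma$, with $f^+=0$ along $\gamma$.
\end{theorem}
\begin{proof}
Put $Q=x\cdot x$ and $\omega_0=x_i\Sigma_i$, and write $\nabla_{e_a}\omega_0=M_{ai}\Sigma_i$. We have $\nabla_N\omega_0=\omega_0$ and $\langle\omega_0,\omega_0\rangle=2Q$. By \eqref{eq:Fermi}, the matrix $M'_{ji}=M_{ji}-\delta_{ji}$ and the row $M_{0i}$ satisfy
\[
x_jM'_{ji}=0,\qquad M'_{ji}x_i=0,\qquad M_{0i}x_i=0 .
\]
We apply \eqref{eq:Koszul} repeatedly. The third relation gives $M_{0i}=(y\times x)_i$ for a vector $y$. The first gives $M'_{ji}=\epsilon_{jlk}S_{li}x_k$ for a matrix $S$. The second then reads $(Sx)\times x=0$, so $Sx=-\lambda x$ for a function $\lambda$. The rows of $S+\lambda I$ are orthogonal to $x$, so $S_{li}+\lambda\delta_{li}=\epsilon_{inm}B_{ln}x_m$ for a matrix $B$. Therefore
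\[
M'_{ji}=\lambda\epsilon_{ijk}x_k+\epsilon_{jlk}\epsilon_{inm}B_{ln}x_kx_m .
\]
Expanding the product of the two $\epsilon$ symbols, the last term equals
\[
(Q\tr B-x\cdot Bx)\delta_{ij}-QB_{ij}+x_ju_i+w_jx_i,
\]
where $u=Bx-(\tr B)x$ and $w=B^Tx$. Write $\equiv$ for equality modulo $Q$ and set $\mu=1-x\cdot Bx$. We have shown that
\begin{equation}\label{eq:M}
M_{ji}\equiv\mu\delta_{ij}+\lambda\epsilon_{ijk}x_k+x_ju_i+w_jx_i,\qquad M_{0i}=(y\times x)_i .
\end{equation}

Let $\beta=\beta(x_0)$ be a $\C^3$-valued function, to be chosen below. Put $z=y+\beta\times x$ and define
\begin{equation}\label{eq:weaksol}
\omega=\bigl(x_i+\tfrac12Q\,(z_i-u_i)\bigr)\Sigma_i,\qquad
\cA=(\lambda+\beta\cdot x)\,\theta^0-(w_j+z_j)\,\theta^j .
\end{equation}
We use $dQ=2x_j\theta^j$, formula \eqref{eq:M}, and $(\beta\times x)\times x\equiv(\beta\cdot x)x$. The coefficients of $\Sigma_i$ in $D\omega$ are
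\[
\begin{aligned}
(D_{e_j}\omega)_i&\equiv M_{ji}+x_j(z_i-u_i)-(w_j+z_j)x_i\equiv\mu\delta_{ij}+\epsilon_{ijk}(\lambda x+z\times x)_k,\\
(D_{e_0}\omega)_i&\equiv(y\times x)_i+(\lambda+\beta\cdot x)x_i\equiv(\lambda x+z\times x)_i .
\end{aligned}
\]
By \eqref{eq:Sigma}, this says that $D_X\omega\equiv2(X^\flat\wedge K'^\flat)^+$ for $K'=-\mu e_0+(\lambda x+z\times x)_ke_k$. Hence $\cD\omega\equiv0$. Near $\gamma$ the function $\langle\omega,\omega\rangle$ is a nowhere vanishing multiple of $Q$. So \eqref{eq:weaksol} is a weak solution, and $\gamma$ is a simple zero curve of it.

The terms of $\cA$ containing $\beta$ are $(\beta\cdot x)\theta^0-(\beta\times x)_j\theta^j$. Along $\gamma$ they contribute $-\beta_1$ to $f_{01}$ and $-2\beta_1$ to $f_{23}$, and similarly after cyclic permutation. They thus change the components $f_{01}+f_{23},\dots$ of $f^+$ by $-3\beta$. Exactly one $\beta$ makes $f^+=0$ along $\gamma$.

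With the explicit primitives \eqref{eq:Koszul}, each step commutes with $x_0$-dependent rotations of $(e_1,e_2,e_3)$. Hence $\omega$ and $\cA$ do not depend on the normal frame and are defined along all of $\gamma$. In the holomorphic case $v$ may exist only up to sign. Reversing all four frame vectors fixes $\cA$ and changes the sign of $\omega$, so we then take for $E$ the line bundle with these signs as transition functions.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
Parts (1) and (2) are Theorems \ref{thm:law} and \ref{thm:weak}. If $f=0$ along $\gamma$, then $C=0$ by \eqref{eq:law}. Conversely, let $C=0$ and take the solution from part (2). Then \eqref{eq:law} reads $3\iota_vf=0$, and $f=0$ along $\gamma$ by \eqref{eq:ASD}.\qed

\section{Gauged CKY forms with a prescribed zero curve}\label{sec:exact}
Until the proof of Theorem \ref{thm:exact} we work near $\gamma(0)$, with data that are either holomorphic, or smooth Lorentzian with $\gamma$ timelike. Let $t$ be a unit speed parameter, and put
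\[
\sigma(p,t)=g(k,k),\qquad k=\exp_{\gamma(t)}^{-1}p .
\]
In Fermi coordinates,
\begin{equation}\label{eq:sigma}
\sigma=(t-x_0)^2+x\cdot x+(\text{terms of order at least 3 in }t-x_0\text{ and }x).
\end{equation}
By the Weierstrass or Malgrange preparation theorem \cite[Section 7.5]{Hormander}, $\sigma$ is a nowhere vanishing multiple of $(t-\tau(p))^2-\rho(p)$, with $\tau$ and $\rho$ holomorphic or smooth, respectively. Define
\[
\omega_\gamma=(d\tau\wedge d\rho)^+ .
\]

\begin{lemma}\label{lem:canonical}
We have $\omega_\gamma=-x_i\Sigma_i+O(|x|^2)$, and the set $\{\rho\ne0\}$ is dense. A point $p$ of this set is joined to $\gamma$ by exactly two short null geodesics $c_\pm$, which start at $\gamma(t_\pm)$ with $t_\pm=\tau\pm\sqrt\rho$. At $p$ the form $\omega_\gamma$ is non-degenerate and vanishes on the two $\alpha$-planes $\Pi_\pm=\Pi(\dot c_\pm)$. For a small null vector $k$ based on $\gamma$, we have $\rho(\exp k)\neq0$ if and only if $g(k,v)\neq0$.
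\end{lemma}
\begin{proof}
Comparing terms of order at most two with \eqref{eq:sigma} gives $\tau=x_0+O(|x|^2)$ and $\rho=-x\cdot x+O(|x|^3)$. This proves the first sentence. In the Lorentzian case the $x_i$ are imaginary, so $\rho>0$ off $\gamma$ and the roots $t_\pm$ are real.

For $c(s)=\exp_{\gamma(t)}(sk)$, the first variation formula gives $d_p\sigma=2\dot c(1)^\flat$ and $\partial_t\sigma=-2g(k,v)$. So a root of $\sigma(p,\cdot)$ is simple exactly when $g(k,v)\neq0$, which is the last claim. It also follows that $dt_\pm$ is a multiple of $\dot c_\pm(1)^\flat$, and hence null. From $dt_++dt_-=2d\tau$ we get $\langle dt_+,dt_-\rangle=2\langle d\tau,d\tau\rangle$, which is nonzero near $\gamma$. In particular $\Pi_+\neq\Pi_-$. The form
\[
F=d\tau\wedge d\rho=-\sqrt\rho\;dt_+\wedge dt_-
\]
vanishes on $\Pi_\pm$, because $dt_\pm$ does. Hence so does $F^+$. Since $F\wedge F=0$, we have $\langle F^+,F^+\rangle=\frac12\langle F,F\rangle=-2\rho\langle d\tau,d\tau\rangle^2\neq0$.
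\end{proof}

To extend objects across $\gamma$ we need a division lemma.

\begin{lemma}\label{lem:division}
Let $L=L_1+O(|x|^2)$ be a matrix-valued function, where $L_1(x_0,x)$ is linear in $x$ and injective for every $x\in\C^3\setminus\{0\}$. Let $b$ be a vector-valued function lying in the image of $L$ on a dense set. Then, near $\gamma$, $b=Lh$ for a unique holomorphic, respectively smooth, function $h$.
\end{lemma}
\begin{proof}
Near $\gamma$ but off it, $L$ is injective. The maximal minors of the augmented matrix $(L\,|\,b)$ vanish by continuity, so $h$ exists, is unique and is regular off $\gamma$. In the holomorphic case it extends across $\gamma$, which has codimension 3.

In the smooth case, suppose that $b=b_r+O(|x|^{r+1})$ with $b_r$ a homogeneous polynomial of degree $r\geq0$ in $x$. Taking leading terms, the maximal minors of $(L_1\,|\,b_r)$ vanish. They are polynomials in $x$, so they vanish for all complex $x$. Thus $b_r=L_1h_{r-1}$, where $h_{r-1}$ is smooth in $x_0$, holomorphic in $x\in\C^3\setminus\{0\}$ and homogeneous of degree $r-1$. By Hartogs' theorem $h_{r-1}$ is a polynomial in $x$, which is zero if $r=0$.

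Replace $b$ by $b-Lh_{r-1}$ and repeat. Borel's lemma yields a smooth $\hat h$ such that $b-L\hat h$ vanishes to infinite order on $\gamma$. Off $\gamma$ we have
\[
h-\hat h=(L^*L)^{-1}L^*(b-L\hat h),
\]
where $L^*$ is the conjugate transpose. Every derivative of $(L^*L)^{-1}$ is bounded by a power of $|x|^{-1}$. Hence $h-\hat h$ extends smoothly by zero.
\end{proof}

Away from $\gamma$ and $\{\rho=0\}$, the equivalence of (a) and (c) below rests on the theorem of Dietz and R\"udiger \cite{DR}, and the step from (b) to (c) is a form of Sachs' propagation law for shear \cite{PR}. We give direct arguments for both.

\begin{theorem}\label{thm:local}
Near $\gamma(0)$ the following are equivalent:
\begin{itemize}
\item[(a)] there is a nonzero solution of \eqref{eq:gCKY} vanishing on $\gamma$;
\item[(b)] condition {\rm(P)} holds;
\item[(c)] the distributions $\Pi_\pm$ on $\{\rho\neq0\}$ are involutive.
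\end{itemize}
Every solution as in {\rm(a)} equals $\omega_\gamma$ in a unique trivialization of $E$, and $\omega_\gamma$ determines the connection form.
\end{theorem}
\begin{proof}
\emph{Uniqueness.} Let $\omega$ be as in (a), and let $c$ be a null geodesic starting on $\gamma$. Choose a parallel field $Y$ along $c$ such that $\dot c$ and $Y$ span $\Pi(\dot c)$. By (S3),
\[
D_{\dot c}\bigl(\omega(\dot c,Y)\bigr)=(D_{\dot c}\omega)(\dot c,Y)=0 .
\]
Since $\omega=0$ at the initial point, $\omega(\dot c,Y)=0$ along $c$. Thus $\omega$ vanishes on $\Pi_\pm$. By (S1) and Lemma \ref{lem:canonical}, it is a multiple of $\omega_\gamma$ on $\{\rho\neq0\}$.

Lemma \ref{lem:division}, with $L$ the column of components of $\omega_\gamma$, gives $\omega=h\,\omega_\gamma$ near $\gamma(0)$. By Theorems \ref{thm:law} and \ref{thm:int}(3), $D\omega$ vanishes nowhere on $\gamma$, so $h$ has no zeros there. Hence $\omega=\omega_\gamma$ in a unique trivialization. Multiplication by a nonzero binary form is injective, so (S3) shows that $\cA$ is determined off $\gamma$, and then everywhere by continuity.

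\emph{(a) implies (b).} We now know that $\omega=\omega_\gamma$. By Lemma \ref{lem:canonical} and Theorem \ref{thm:int}(1), the tangent of $s\mapsto\exp(sk)$ at $s=1$ is principal for every small null $k$ with $g(k,v)\neq0$. Such vectors are dense among the small null vectors, and (P) follows by continuity.

\emph{(b) implies (c).} Let $\cN$ be the 4-manifold of small nonzero null vectors based on $\gamma$. The planes $\Pi(k)\subset k^\perp$ define a distribution on $\cN$ tangent to the individual null cones. It is involutive: on a complex null cone its leaves are the $\alpha$-planes themselves, and a Lorentzian null cone is a real form of the complex one. The maps $p\mapsto\exp^{-1}_{\gamma(t_\pm(p))}p$ are local right inverses of $\exp\colon\cN\to M$, so $\exp$ is a local isomorphism at their values. It remains to show that $d\exp$ maps $\Pi(k)$ into $\Pi(\dot c(1))$, where $c(s)=\exp(sk)$.

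For $Y_0\in\Pi(k)$ we have $d\exp(Y_0)=J(1)$, where $J$ is the Jacobi field with $J(0)=0$ and $\nabla_{\dot c}J(0)=Y_0$. For $Y\in\Pi(\dot c)$, the vector $R(Y,\dot c)\dot c$ is orthogonal to $\dot c$. By (P) and (S2) it is also orthogonal to $Y$. Hence it lies in $\Pi(\dot c)^\perp=\Pi(\dot c)$. The Jacobi equation therefore restricts to the parallel subbundle $\Pi(\dot c)$, and $J$ stays in it.

\emph{(c) implies (a).} Let $X,Y,Z$ be sections of $\Pi_+$. This distribution is totally null and involutive, so the Koszul formula gives $g(\nabla_XY,Z)=0$. That is, $\nabla_XY\in\Pi_+$. As $\omega_\gamma$ vanishes on $\Pi_+$, we get $(\nabla_X\omega_\gamma)(Y,Z)=0$. The same holds for $\Pi_-$.

Let $G$ be the pair of binary cubics representing $\cD\omega_\gamma$ for the trivial connection. We have shown that, on $\{\rho\neq0\}$, it vanishes at both roots of the quadratic form $\omega_\gamma$. So $G$ lies in the image of the map $L$ that multiplies a pair of linear forms by $\omega_\gamma$. The linear part $L_1$ is multiplication by $-x_i\Sigma_i$, which is injective for all complex $x\ne0$. Lemma \ref{lem:division} provides a 1-form $\cA$, regular across $\gamma$, with $G+L\cA=0$. By (S3), $\omega_\gamma$ solves \eqref{eq:gCKY} for the connection $d+\cA$.
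\end{proof}

\subsection*{Proof of Theorem \ref{thm:exact}}
By Theorem \ref{thm:int}(3), $\gamma$ is a simple zero curve and $W^+=0$, $f^+=0$ along it. Then \eqref{eq:law} reads $3\iota_vf=-2C^\flat$, and \eqref{eq:ASD} gives \eqref{eq:f}. This proves (1).

Near each point of $\gamma$, parts (2) and (3) are Theorem \ref{thm:local}, applied to the complexification in the real-analytic case. It remains to glue. Consider solutions $(E,D,\omega)$ on open sets, with $\{\omega\ne0\}$ dense. Two of them admit at most one isomorphism, so their isomorphism classes form a sheaf of sets on $M$. Under (P), each point of $\gamma$ carries exactly one germ of this sheaf that vanishes on $\gamma$, and these germs form a section over $\gamma$. A section of a sheaf over a subset of a metrizable space extends to a neighbourhood, and any two extensions agree on a smaller one \cite[II.3.3]{Godement}. This gives existence and uniqueness along all of $\gamma$.\qed

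\subsection*{Proof of Corollary \ref{cor}}
(1) If $W^+=0$, then (P) holds for every curve, and we apply Theorems \ref{thm:exact} and \ref{thm:int}(2). Conversely, every point lies on a non-null conformal geodesic, so $W^+=0$ by \eqref{eq:f}.

(2) Choose a Hermitian metric on $E$. In unitary trivializations $\operatorname{Re}\cA$ is a globally defined 1-form, so $\operatorname{Re}f$ is exact. It is also anti-self-dual. Hence
\[
\int_M|\operatorname{Re}f|^2\,\mathrm{vol}=-\int_M\operatorname{Re}f\wedge\operatorname{Re}f=0,
\]
and $f$ is purely imaginary. Along a zero curve $f$ is real by \eqref{eq:f}. So $f=0$ there, and $C=0$.\qed

\subsection*{An example}
A Lorentzian metric with $W^+=0$ is conformally flat, but (P) is much less restrictive. Take arbitrary smooth functions $b(t)\in\mathbb R^3$ and $\psi(t,y)\in\mathbb R$, where $y\in\mathbb R^3$. Near the axis $\gamma=\{y=0\}$ consider
\[
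g=dt^2-|\vartheta|^2-\psi\,|y\times\vartheta|^2,\qquad \vartheta=dy+V\,dt,\qquad V=|y|^2b-(b\cdot y)y .
\]
The field $V$ is tangent to the spheres $|y|=r$ and conformal on each of them. With a stereographic coordinate $\zeta$ we therefore have
\[
g=dt^2-dr^2-h\,|d\zeta+Z\,dt|^2,
\]
where $h>0$ and $Z(t,r,\zeta)$ is holomorphic in $\zeta$. The gradients of $t\pm r$ are null, and their integral curves are geodesics running into the axis. So $t_\pm=t\pm r$. Each of $\Pi_\pm$ is the common kernel of one of the forms $dt\pm dr$ and of $d\zeta+Z\,dt$ or its conjugate. These Pfaffian systems are integrable, so condition (c) of Theorem \ref{thm:local} holds. Hence the axis is the zero curve of a unique solution of \eqref{eq:gCKY}.

On the axis $g$ agrees with the Minkowski metric to first order, so the axis is a geodesic and
\[
Ric(\partial_t,\partial_{y_i})=\tfrac12(\partial_i\operatorname{div}V-\Delta V_i)=-3b_i .
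\]
It is thus a conformal geodesic exactly when $b\equiv0$. For $b=0$ and $\psi=1$, the metric is the product of a line with a 3-manifold of non-constant curvature. So $W^+\not\equiv0$ for these data and for all nearby ones.

\end{document}
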